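\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C} \def\Q{\mathbb Q} \def\R{\mathbb R} \def\Z{\mathbb Z}
\def\PP{\mathbb P}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Diffeomorphisms of Enriques surfaces]{Entropy-minimizing diffeomorphisms of Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take any isometry of the numerical lattice of an Enriques surface. We prove that it is induced by a $C^\infty$ diffeomorphism whose topological entropy equals Yomdin's lower bound, the logarithm of the spectral radius. The proof embeds the $E_{10}$ plumbing in the Enriques surface and transplants automorphisms of rational surfaces into it. As an application, we determine the smooth dynamical spectrum of Enriques surfaces by explicit arithmetic conditions. It violates the known mod $2$ constraints on automorphisms, and its least element is Lehmer's number.
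\end{abstract}
\maketitle

\section{Introduction}

Up to bimeromorphic equivalence, a compact K\"ahler surface with an automorphism of positive entropy is a torus, a $K3$ surface, an Enriques surface or a rational surface (see \cite{Ca}). The entropy is then the logarithm of a Salem number, the dynamical degree \cite{Gr,Yo}. The numbers that occur in a class of surfaces form its dynamical spectrum. This set has been described for tori \cite{Re}, rational surfaces \cite{Ue} and non-projective $K3$ surfaces \cite{BT,Ba,Ta1,Ta2}.

For an Enriques surface $S$, the lattice $\Num(S)=H_2(S,\Z)/\mathrm{torsion}$ is isomorphic to $U\oplus E_8$, and the spectral radii of many of its isometries are missing from the spectrum. Oguiso \cite{Og} excluded Lehmer's number. Matsumoto, Ohashi and Rams \cite{MOR} proved that the minimal polynomial of a dynamical degree is congruent modulo $2$ to a product of cyclotomic polynomials $\Phi_m$ with $m\in\{1,3,5,7,9,15\}$. Brandhorst, Rams and Shimada \cite{BRS} removed $15$ from this list, and Oguiso and Yu \cite{OY} found the least dynamical degree, $1.58234\ldots$.

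In this paper we solve the spectrum problem for Enriques surfaces in the smooth category. Write $\lambda(g)$ for the spectral radius of an isometry $g$, and $h(F)$ for the topological entropy of a map $F$. Every $C^\infty$ diffeomorphism $F$ of $S$ satisfies Yomdin's inequality \cite{Yo}
\begin{equation}\label{eq-yomdin}
h(F)\ \geq\ \log\lambda(F_*).
\end{equation}
Every isometry of $\Num(S)$ is induced by a diffeomorphism \cite{Lo}, but this gives no upper bound on the entropy. For automorphisms such a bound comes from K\"ahler geometry. Whether \eqref{eq-yomdin} is sharp for classes without a holomorphic representative has been studied for Kummer classes on $K3$ surfaces by Farb and Looijenga \cite{FL} and by Wang and Wilkinson \cite{WW1}, who also consider rational surfaces \cite{WW2}. We show that on Enriques surfaces it is sharp for every isometry.

\begin{theorem}\label{th1}
Let $S$ be an Enriques surface and let $g$ be any isometry of $\Num(S)$. Then there is a $C^\infty$ diffeomorphism $F$ of $S$ such that
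\[F_*=g\qquad\text{and}\qquad h(F)=\log\lambda(g).\]
\end{theorem}

There is no need to pass to a power of $g$. By \eqref{eq-yomdin}, $F$ has the least entropy among all smooth maps that induce $g$. When $\lambda(g)>1$, no iterate of the map we construct is homotopic to an automorphism (Remark~\ref{rem-N}).

Define the \emph{smooth dynamical spectrum} $\Lambda^\infty$ as the set of numbers $\lambda(F_*)>1$, where $F$ runs over the diffeomorphisms of $S$ for which \eqref{eq-yomdin} is an equality. All Enriques surfaces are diffeomorphic, so $\Lambda^\infty$ does not depend on $S$. To describe it, call a polynomial \emph{self-reciprocal} if its set of roots is stable under inversion. Call two monic integer polynomials \emph{linked} if, for some prime $p$, they have self-reciprocal irreducible factors over $\Z_p$ whose reductions modulo $p$ have a common factor.

\begin{theorem}\label{th2}
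The set $\Lambda^\infty$ consists of Salem numbers of degree at most $10$. A Salem number with minimal polynomial $s$ belongs to $\Lambda^\infty$ if and only if one of the following holds:
\begin{enumerate}
\item $\deg s$ is $2$, $4$ or $8$;
\item $\deg s=6$, and $s$ is linked to $\Phi_l$ for some $l\in\{1,2,3,4,6,12\}$;
\item $\deg s=10$, and $|s(1)|$ and $|s(-1)|$ are squares.
\end{enumerate}
The condition in $(2)$ holds whenever $|s(1)|$ or $|s(-1)|$ is not a square.
\end{theorem}

In particular, the mod $2$ constraint of \cite{MOR} fails for $\Lambda^\infty$. The minimal value also changes.

\begin{corollary}\label{cor}
The least element of $\Lambda^\infty$ is Lehmer's number $1.17628\ldots$, the largest real root of
\[x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1.\]
\end{corollary}

This should be compared with the theorem of Martin, Mezzedimi and Veniani \cite{MMV} that Lehmer's number occurs on an Enriques surface in characteristic $2$ and in no other characteristic.

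Our starting point is the construction by Harbourne \cite{Ha} and McMullen \cite{Mc} of automorphisms of the plane blown up at points of a cuspidal cubic. For ten points, the complement of the cubic is the interior of the $E_{10}$ plumbing $P$, and the cubic can be made an attractor. The key step is to embed $P$ smoothly in $S$. We can then replace the cubic by the complement of $P$ in $S$, which will carry no entropy. The holomorphic construction realizes an isometry only up to reflections in $(-2)$-curves. We correct it by an induction on deformations of rational double points, again at no cost in entropy. Theorem~\ref{th2} follows from Theorem~\ref{th1} and the local--global theory of \cite{GM,BT,Ba,Ta1,Ta2}.

We do not determine the holomorphic spectrum of Enriques surfaces. Note also that Theorem~\ref{th1} prescribes the action of $F$ on $\Num(S)$, and not its isotopy class.

\smallskip
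\noindent{\bf Convention:} Surfaces are complex and diffeomorphisms are $C^\infty$. Real quadratic units $>1$ of norm $1$ count as Salem numbers. We use the variational principle freely: the entropy of a map is the supremum of the entropies of its ergodic measures.

\section{Topological preparations}\label{sect-top}

Let $e_0,\dots,e_{10}$ be the standard basis of $\Z^{1,10}$, and put
\[\alpha_0=e_0-e_1-e_2-e_3,\qquad \alpha_i=e_i-e_{i+1}\quad(1\leq i\leq 9).\]
For $n=9,10$, let $L_n$ be the span of $\alpha_0,\dots,\alpha_{n-1}$, and let $W_n$ be the group generated by the reflections in these vectors. Write $L=L_{10}$ and $W=W_{10}$. The vectors $\alpha_i$ form the $E_{10}$ diagram, a tree with three legs of lengths $1,2,6$. We have $L\simeq U\oplus E_8$ and
\[O(L)=\{\pm1\}\times W\]
(see \cite[Ch.~27]{CS}). A \emph{root} is a vector of square $-2$. Recall that the reflection in the class of an embedded sphere of square $-2$ is induced by a Dehn twist supported near the sphere.

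\begin{proposition}\label{prop-spheres}
An Enriques surface $S$ contains ten smoothly embedded spheres of square $-2$ that meet transversally according to the $E_{10}$ diagram. Moreover, there is a smooth orientation-preserving involution $\iota$ of $S$ that maps each sphere to itself and reverses its orientation.
\end{proposition}

\begin{proof}
\emph{Step 1: a fibration over $\R\PP^2$.} Consider the Weierstrass surfaces
\[Y:\quad y^2=x^3+p_8(t)x+p_{12}(t),\qquad \deg p_k\leq k,\quad \overline{p_k(t)}=\bar t^{\,k}p_k(-1/\bar t).\]
They carry the free antiholomorphic involution
\[\varepsilon(x,y,t)=(\bar x/\bar t^{\,4},\ \bar y/\bar t^{\,6},\ -1/\bar t).\]
The pairs $(p_8,p_{12})$ make up a real form of the space of all Weierstrass data, so they are Zariski dense in it. Hence a general $Y$ is a $K3$ surface with $24$ nodal fibres.

The quotient $Y/\varepsilon$ is diffeomorphic to $S$, by the usual hyperk\"ahler rotation \cite{Do}. Indeed, take a Ricci-flat K\"ahler metric for which $\varepsilon$ is an isometry, and a holomorphic $2$-form $\omega$ with $\varepsilon^*\omega=\bar\omega$. Then $\varepsilon$ is holomorphic for the parallel complex structure whose K\"ahler form is proportional to $\operatorname{Re}\omega$. We identify $S$ with $Y/\varepsilon$. It fibres over $\R\PP^2$, which we view as the closed unit disc with antipodal boundary points identified. The smooth fibres are flat tori with an origin. Let $\iota$ be the fibrewise inversion.

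For $(p_8,p_{12})=(t^4,0)$, the coordinates $\xi=x/t^2$ and $\eta=y/t^3$ trivialize the fibration over $\C^*$. The fibre is $\eta^2=\xi^3+\xi$, and $\varepsilon$ acts on it by $(\xi,\eta)\mapsto(\bar\xi,-\bar\eta)$. This real structure has a connected, non-empty fixed locus, so it interchanges the two elements of some basis of $H_1$.

We choose $(p_8,p_{12})$ general and close to $(t^4,0)$. Then twelve critical values lie in the open unit disc, and the monodromy along the unit circle is trivial. Fix $t_0$ on this circle and put $H=H_1(Y_{t_0},\Z)$. The map $\varepsilon$, followed by transport along either half of the circle from $-t_0$ back to $t_0$, interchanges the elements of a basis $a,c$ of $H$.

\emph{Step 2: vanishing cycles.} Write the Picard--Lefschetz transformations as $T_v(x)=x+\langle v,x\rangle v$. Order the basis so that $\langle a,c\rangle=1$, and put $b=c-3a$. In the basis $a,b$ we have
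\[T_a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad T_b=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\quad T_c=\begin{pmatrix}-2&9\\-1&4\end{pmatrix},\]
and multiplication gives
\[T_a^6\,T_b\,T_a^3\,T_b\,T_c=1.\]
By the theorem of Moishezon and Livn\'e \cite[Part~II]{Mo}, any two factorizations of $1\in SL_2(\Z)$ into twelve Picard--Lefschetz transformations are related by Hurwitz moves. So there is a distinguished system of paths from $t_0$ to the critical values $t_1,\dots,t_{12}$ with vanishing cycles
\[a,\ a,\ a,\ a,\ a,\ a,\ b,\ a,\ a,\ a,\ b,\ c.\]

\emph{Step 3: ten arcs.} Draw the disc with $t_0$ at the bottom, $-t_0$ at the top, and $t_1,\dots,t_{12}$ in this order on the horizontal diameter, so that the paths are straight segments. Inside the triangle $t_0t_1t_{12}$ draw arcs $(i,j)$ from $t_i$ to $t_j$ for the pairs
\begin{equation}\label{eq-arcs}
(1,2),\ (2,3),\ (3,4),\ (4,5),\ (5,6),\ (6,8),\ (8,9),\ (9,10),
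\end{equation}
with disjoint interiors. Draw also an arc $(7,11)$ in this triangle that crosses $(6,8)$ once, transversally, and misses the other arcs. Both ends of each arc in \eqref{eq-arcs} have vanishing cycle $a$. Both ends of $(7,11)$ have vanishing cycle $b$.

The tenth arc passes through the cross-cap. It goes straight from $t_1$ to $t_0$ and re-enters the disc at $-t_0$. It then follows the boundary, just inside it, on the side of $t_{12}$, and reaches $t_{12}$ from the lower half-disc. By Step~1, transport along this arc takes $a$ to $c$. So the vanishing cycles at its two ends also agree. It meets the other arcs only at $t_1$.

\emph{Step 4: ten spheres.} Over each interior point of an arc, take the unique closed geodesic of the fibre that represents the vanishing cycle, is $\iota$-invariant, and misses the origin. Near a critical value the fibres are Tate curves $\C^*/q^\Z$, where $q$ is a coordinate on the base, and the geodesic is $|z|^2=|q|$. The functions $z$ and $z'=q/z$ are coordinates at the node. We may assume that near its ends each arc is a ray $\arg q=\vartheta$. There the geodesics sweep out the smooth disc $z'=e^{i\vartheta}\bar z$. Thus each arc gives an embedded sphere, and $\iota$ acts on it as a reflection.

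Discs with different $\vartheta$ meet transversally at the node. For nearby values of $\vartheta$ the sign is $-1$, because $z\mapsto\bar z$ reverses orientation. Pushing an arc off itself with its ends fixed shows that each sphere has square $-2$. Spheres over arcs with a common end meet once. So do the spheres over $(6,8)$ and $(7,11)$, since $\langle a,b\rangle=1$. The tenth arc and the arcs \eqref{eq-arcs} therefore give a chain of nine spheres, and the sphere over $(7,11)$ meets only the seventh of them. This is the $E_{10}$ diagram.
\end{proof}

The spheres span a unimodular lattice of rank $10$. We orient them and identify $\Num(S)$ with $L$ so that their classes are the $\alpha_i$. Let $P$ be an $\iota$-invariant closed regular neighbourhood of their union. It is the $E_{10}$ plumbing, and its boundary $\Sigma$ is the Brieskorn sphere $\Sigma(2,3,7)$, up to orientation. We write
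\begin{equation}\label{eq-decomp}
S=P\cup_\Sigma B.
\end{equation}
Here $B$ is a rational homology ball. That $\Sigma$ bounds such a ball was discovered by Fintushel and Stern \cite{FS}. A related decomposition of the $K3$ surface into two Milnor fibres appears in \cite{KKMM}.

\begin{lemma}\label{lem-mcg}
Every diffeomorphism of $\Sigma$ is isotopic to $\id$ or to $\iota|_\Sigma$.
\end{lemma}

\begin{proof}
The mapping class group of $\Sigma(2,3,7)$ has order $2$ by \cite{BO}. The centre of $\pi_1(\Sigma)$ is infinite cyclic, generated by the normal circle of the central sphere. The involution $\iota$ preserves the orientation of $S$ and reverses that of the sphere, so it inverts this generator. Hence $\iota|_\Sigma$ is not isotopic to the identity.
\end{proof}

The next lemma uses a familiar flattening trick (compare \cite{Pa}).

\begin{lemma}\label{lem-glue}
Let a compact manifold $Z$ be cut into $Z_1$ and $Z_2$ by a closed hypersurface $N$ in its interior. Let $\phi_i$ be a diffeomorphism of $Z_i$ preserving $N$, and suppose that $\phi_1|_N$ and $\phi_2|_N$ are isotopic. Then, after inserting a collar $N\times[0,1]$ and reparametrizing near it, $\phi_1$ and $\phi_2$ extend to a diffeomorphism of $Z$ of entropy $\max(h(\phi_1),h(\phi_2))$.
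\end{lemma}

\begin{proof}
In collar coordinates $(m,r)$ on $Z_i$, with $r\geq0$, write
\[\phi_i(m,r)=(\mu(m,r),\ re^{\beta(m,r)})\]
with $\mu$ and $\beta$ smooth. Replace $r$ by $\rho=1/\log\log(1/r)$. Then $r$ is a smooth function of $\rho$ that is flat at $0$, and $\phi_i$ sends $\rho$ to
\[\frac{\rho}{1+\rho\log(1-\beta e^{-1/\rho})}.\]
So in the new coordinate $\phi_i$ is a diffeomorphism, infinitely tangent along $N$ to $(\phi_i|_N)\times\id$.

Let $\psi_t$ be an isotopy from $\phi_1|_N$ to $\phi_2|_N$ that is constant near $t=0,1$. Let $\nu$ be a diffeomorphism of $[0,1]$ that is infinitely tangent to the identity at the endpoints and has no other fixed point. On the inserted collar use the map $(m,t)\mapsto(\psi_t(m),\nu(t))$. The three maps fit together smoothly. No point of the open collar is recurrent, so every ergodic measure is carried by $Z_1$ or $Z_2$.
\end{proof}

For a negative definite configuration $D$ of $(-2)$-curves, let $W(D)$ be the finite group generated by the reflections in its components. Composing a map with Dehn twists can increase its entropy. The following lemma achieves the same change on homology without doing so.

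\begin{lemma}\label{lem-weyl}
Let $Z$ be a compact oriented $4$-manifold, possibly with boundary. Suppose that an open subset of its interior is a complex surface containing a negative definite configuration $D$ of $(-2)$-curves. Let $\phi$ be a diffeomorphism of $Z$ that preserves $D$ and is holomorphic or antiholomorphic near $D$. Then for every $u\in W(D)$ there is a diffeomorphism $\phi'$ of $Z$, equal to $\phi$ near $\partial Z$, such that
\[\phi'_*=\phi_*u\ \text{ on }H_2(Z,\Q),\qquad h(\phi')\leq h(\phi).\]
\end{lemma}

\begin{proof}
We use induction on the number of curves in $D$. The empty case is trivial.

\emph{Step 1: cutting out $D$.} Each connected component of $D$ contracts to a singularity $\C^2/G$, with $G\subset SU(2)$. Let $P_D$ be the union of the preimages of small round balls, and put $Q=H_2(P_D,\Z)$. We have $Q^*/Q=H_1(\partial P_D,\Z)$. We shall use the following standard fact.

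\begin{itemize}
\item[$(*)$] An isometry of an irreducible ADE lattice that acts trivially on the discriminant group belongs to the Weyl group.
\end{itemize}

The germs of $\phi$ at the singular points lift to holomorphic or antiholomorphic germs of $(\C^2,0)$. In polar coordinates, these germs extend smoothly to radius $0$. Hence $\phi|_{Z\setminus D}$ extends to a diffeomorphism $\hat\phi$ of the manifold $\hat Z$ obtained by attaching a boundary $S^3/G$ to each end of $Z\setminus D$. On the new boundary, $\hat\phi$ is given by the maps
\[[A]:z\mapsto Az/|Az|,\]
where $A$ runs over the linear parts of the germs. Projectivized linear maps have zero entropy, so $h(\hat\phi)\leq h(\phi)$.

We have $Z\simeq\hat Z\cup P_D$ and $H_2(Z,\Q)=H_2(\hat Z,\Q)\oplus Q_\Q$, and $u$ is trivial on the first summand. By Lemma~\ref{lem-glue}, it suffices to find a zero entropy diffeomorphism of $P_D$ that induces $\phi_*u$ on $Q$ and is isotopic to the maps $[A]$ on the boundary.

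\emph{Step 2: reductions.} If $AGA^{-1}\subset SU(2)$, then the positive factor in the polar decomposition of $A$ commutes with $G$. So we can deform the maps $A$ to isometries, and these lift to $P_D$. By $(*)$, after composing with Dehn twists we get a diffeomorphism $\psi_0$ of $P_D$ with all the required properties except zero entropy.

Let $P_1,\dots,P_k$ be a cycle of components of $P_D$ under $\psi_0$. Suppose that $\psi_1$ is a zero entropy diffeomorphism of $P_1$ with the same homology action and the same boundary isotopy class as $\psi_0^k$. Replacing $\psi_0|_{P_k}$ by $\psi_1\psi_0^{1-k}$ then solves the problem on this cycle.

We may therefore assume that $D$ is connected. We are given an isometry $\gamma$ of $Q$ and a unitary or antiunitary map $A$ normalizing $G$, and they induce the same map on $Q^*/Q$. View $SU(2)$ as the unit quaternions acting on the left. Right multiplication by the quaternion $j$ is antilinear, and it is joined to the identity in the centralizer of $G$ in $SO(4)$. So we may assume that $A$ is unitary. Every component of a compact Lie group contains an element of finite order, so we may also assume that $A$ has finite order.

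\emph{Step 3: deforming the singularity.} The abelian group generated by $A$ and the unit scalars acts linearly on an embedding $\C^2/G\subset\C^3$. It also acts linearly on the semiuniversal deformation $(V_b\subset\C^3)_{b\in\mathcal B}$. We cut the fibres by an invariant ball and keep $b$ small. Put $\mathfrak h=\Hom(Q,\C)$. We use the following classical description \cite{Sl,Loo}.

\begin{itemize}
\item We have $\mathcal B=\mathfrak h/W(D)$. Over $\mathfrak h$ the family has a simultaneous minimal resolution $Y_v\to V_b$. In particular, $Y_v$ is identified smoothly with $Y_0\simeq P_D$.
\item The periods of the residue $2$-form on $Y_v$ are given by $v$.
\item The exceptional curves of $Y_v\to V_b$ form a basis of the system of roots of $Q$ killed by $v$.
\end{itemize}

Choose a small $v\neq0$ with $v\circ\gamma=\zeta v$. Here $\zeta$ is a root of unity. Multiply $A$ by a scalar root of unity so that $\det A=\zeta$. Let $b$ be the image of $v$ in $\mathcal B$, and let $v'$ lie over $Ab$. The map $A:V_b\to V_{Ab}$ multiplies the residue form by $\zeta$. Its lift $Y_v\to Y_{v'}$ therefore induces an isometry $\gamma'$ of $Q$ with
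\[v'\circ\gamma'=\zeta v=v\circ\gamma.\]
Moving $b$ to $0$ shows that this lift is isotopic to $[A]$ on the boundary. By $(*)$ we get $\gamma'\in W(D)\gamma$. Hence $v'$ lies in the $W(D)$-orbit of $v$, that is, $Ab=b$.

We may now take $v'=v$. Then $A$ induces an automorphism $\psi$ of $Y_v$ of finite order, and $u'=\psi_*^{-1}\gamma$ is an element of $W(D)$ that fixes $v$. Such an element is a product of reflections in roots killed by $v$. So $u'\in W(D')$, where $D'$ is the exceptional configuration of $Y_v\to V_b$. Since $v\neq0$, it has fewer curves than $D$. The induction hypothesis for $(Y_v,\psi,D',u')$ gives the required diffeomorphism.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sect-th1}

Let $C_0\subset\PP^2$ be the cubic $y=x^3$. Its cusp is at infinity and its smooth points are $(z,z^3)$, with $z\in\C$. Three smooth points are collinear exactly when their parameters have sum $0$. Let $n=9$ or $10$. For $\chi\in\Hom(L_n,\C)$ there are unique numbers $z_1,\dots,z_n$ with
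\[\chi(\alpha_0)=-(z_1+z_2+z_3),\qquad \chi(\alpha_i)=z_i-z_{i+1}.\]
Blow up the points with parameters $z_1,\dots,z_n$ in turn, each on the strict transform of the cubic. Call the resulting surface $X_\chi$, and call the final strict transform $C$.

We have $H_2(X_\chi,\Z)=\Z^{1,n}$. The form $\Omega=dx\wedge dy/(y-x^3)$ has divisor $-C$, and $\chi$ is the restriction map $L_n=[C]^\perp\to\mathrm{Pic}^0(C)=\C$. If $\chi$ is real, complex conjugation gives an involution $\tau$ of $X_\chi$. It preserves $C$ and acts as $-1$ on $H_2$.

Let $W_\chi$ be the group generated by the reflections in the roots of $L_n$ killed by $\chi$. The next lemma is essentially contained in \cite{Ha,Mc}.

\begin{lemma}\label{lem-cubic}
{\rm(a)} Let $w\in W_n$ satisfy $\chi\circ w=\delta\chi$, with $\delta\neq0$. Then $w=f_*u$, where $u\in W_\chi$ and $f$ is an automorphism of $X_\chi$ that preserves $C$ and acts on it by $z\mapsto\delta z+\mathrm{const}$.

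{\rm(b)} If $r\in L_n$ is a root with $\chi(r)=0$, then $r$ or $-r$ is effective.
\end{lemma}

\begin{proof}
(a) Let $s_i$ be the reflection in $\alpha_i$. If $\chi(\alpha_i)\neq0$, there is an isomorphism $X_\chi\to X_{\chi\circ s_i}$ that induces $s_i$ and acts on $C$ by a translation. For $i>0$ it exchanges the order of the blow-ups at two distinct points. For $i=0$ it is the quadratic transformation based at the first three points, which are not collinear, followed by a projective normalization of the cubic. If $\chi(\alpha_i)=0$, then $\chi\circ s_i=\chi$, and we use the identity instead.

Composing these maps along a word for $w$ gives an isomorphism from $X_\chi$ to $X_{\chi\circ w^{-1}}=X_{\chi/\delta}$. Each omitted reflection, moved to the right end of the word, becomes a reflection in $W_\chi$. So the isomorphism induces $wu^{-1}$ with $u\in W_\chi$. Now compose with $(x,y)\mapsto(\delta x,\delta^3y)$.

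(b) Let $K$ be the canonical class. There is an exact sequence
\[0\to\mathcal O(r+K)\to\mathcal O(r)\to\mathcal O_C\to0.\]
If $h^0(r)=0$, then $h^0(r+K)=0$ and $h^1(r+K)\geq1$. The Euler characteristic of $\mathcal O(r+K)$ is $0$ by Riemann--Roch. Hence $h^0(-r)=h^2(r+K)\geq1$.
\end{proof}

Let $E$ be a reduced curve with only nodes and ordinary cusps on a compact surface. Let $\sigma$ be its defining section, and choose a hermitian metric on $\mathcal O(E)$. The local equations of $E$ are weighted homogeneous, so the norm of $d\log|\sigma|$ tends to infinity along $E$. This is uniform in compact families of metrics, and for the curves $C\subset X_\chi$ it is locally uniform in $\chi$. Thus the \emph{tube} $\{|\sigma|\leq\epsilon\}$ has smooth boundary for small $\epsilon$, and up to isotopy it is independent of the choices.

If a holomorphic or antiholomorphic automorphism $\phi$ preserves $E$, then $J=|\sigma\circ\phi|/|\sigma|$ extends to a smooth positive function. We shall use the following averaging argument.

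\begin{itemize}
\item[$(**)$] Suppose that all invariant probability measures on $E$ are carried by fixed points, and that $J<1$ at these points. Then $J<1$ on all of $E$ for a suitable metric.
\end{itemize}

Indeed, long Birkhoff averages of $\log J$ are uniformly negative on $E$, so it suffices to replace $\log|\sigma|$ by a long Birkhoff average. The same argument applies to flows, with the derivative of $\log|\sigma|$ along the flow in place of $\log J$.

\begin{lemma}\label{lem-plumbing}
For $n=10$, the closed complement $M_\chi$ of a tube around $C$ in $X_\chi$ is diffeomorphic to $P$, compatibly with the identifications of $H_2$ with $L$.
\end{lemma}

\begin{proof}
The surfaces $X_\chi$ form a smooth family over $\Hom(L,\C)$. By Ehresmann's theorem we may take $\chi=0$. The strict transforms of the line $y=0$ and of the first nine exceptional curves are then $(-2)$-curves with classes $\alpha_0,\dots,\alpha_9$. Their union $E$ is disjoint from $C$, and a tube around $E$ is the plumbing $P$ (see \cite{Mu}).

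The flow $(x,y)\mapsto(e^tx,e^{3t}y)$ lifts to $X_0$. The coordinate $(y-x^3)/x^i$ on the $i$-th exceptional curve has weight $3-i$. It follows that every orbit outside $C\cup E$ tends to $E$ as $t\to-\infty$ and to $C$ as $t\to+\infty$.

At the nodes of $E$ and along the third exceptional curve, a local equation of $E$ has weight $1$. At the two remaining fixed points of $E$, the local equations are $y-x^3$ and $y/x$, of weights $3$ and $2$. At the two fixed points of $C$, its local equations are $(y-x^3)/x^{10}$ and $(y-x^3)/y^3$, of weights $-7$ and $-6$.

By $(**)$, we can choose disjoint tubes around $E$ and $C$ so that the flow leaves the first and enters the second transversally. Every orbit outside $C\cup E$ then crosses each boundary exactly once. So $M_0$ is the union of the first tube and a collar.
\end{proof}

\begin{lemma}\label{lem-end}
Let $n=10$ and let $\chi$ be real. Let $f$ be an automorphism of $X_\chi$ that acts on $C$ by $z\mapsto\delta z+\mathrm{const}$, with $\delta>1$. Let $\phi=f$ or $\phi=\tau f$. Then $X_\chi\setminus C$ can be identified with the interior of $P$, compatibly with $L$, so that $\phi$ extends to a diffeomorphism of $P$ of entropy at most $\log\lambda(f_*)$.
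\end{lemma}

\begin{proof}
The invariant measures on $C$ are carried by its two fixed points. At the cusp, the coordinates $x/y$ and $1/y$ restrict to $z^{-2}$ and $z^{-3}$, and so $J=\delta^{-6}$. The bundle $\mathcal O(C)$ has degree $-1$ on the normalization of $C$. Hence the value of $J$ at the other fixed point differs from $\delta^{-6}$ by a factor $\delta^{\pm1}$, and is also less than $1$. By $(**)$ we may assume that $J<1$ near $C$.

Let $T=\{|\sigma|\leq\epsilon\}$ be a small tube. The hypersurfaces $\{|\sigma|J^t=\epsilon\}$, for $0\leq t\leq1$, are the fibres of a submersion on the region between $\partial T$ and $\phi^{-1}(\partial T)$. So this region is a product. Its forward images cover $T\setminus C$. Identify $\partial T$ with $\Sigma$ by Lemma~\ref{lem-plumbing}. We obtain coordinates
\[T\setminus C\simeq\Sigma\times[1,\infty),\qquad \phi(m,r)=(\beta(m),r+1),\]
where $\beta$ is a diffeomorphism of $\Sigma$. By changing the product structure we can replace $\beta$ by any isotopic map. By Lemma~\ref{lem-mcg}, we may take $\beta=\id$ or $\beta=\iota$.

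Attach the boundary $r=\infty$, using $1/r$ as a coordinate. The result is $M_\chi$ with a collar added, so it is diffeomorphic to $P$. The map $\phi$ extends smoothly, and has finite order on the boundary. Therefore the entropy of the extension is at most the entropy of $\phi$ on $X_\chi$. The latter is $\log\lambda(f_*)$, by the theorem of Gromov and Yomdin \cite{Gr,Yo} applied to the automorphism $\phi^2$.
\end{proof}

We now have everything needed for the main theorem.

\begin{proof}[Proof of Theorem~\ref{th1}]
Write $g=\pm w$ with $w\in W$. Dehn twists in the ten spheres realize all of $W$, so we may replace $w$ by a conjugate.

We shall construct a diffeomorphism $\phi$ of $P$, a configuration $D$ as in Lemma~\ref{lem-weyl}, and an element $u\in W(D)$ such that
\begin{equation}\label{eq-goal}
g=\phi_*u,\qquad h(\phi)\leq\log\lambda(g).
\end{equation}
This suffices. Lemma~\ref{lem-weyl} turns $\phi$ into a diffeomorphism of $P$ that induces $g$, with no increase in entropy. By Lemma~\ref{lem-mcg}, its restriction to $\Sigma$ is isotopic to $\id$ or $\iota$. By \eqref{eq-decomp} and Lemma~\ref{lem-glue}, we can glue it to $\id_B$ or $\iota|_B$. We obtain a diffeomorphism $F$ of $S$ with $F_*=g$ and $h(F)\leq\log\lambda(g)$. Equality follows from \eqref{eq-yomdin}.

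\smallskip
\emph{Case 1: $\lambda=\lambda(w)>1$.} Let $\theta_\pm\in L_\R$ be eigenvectors of $w$ for $\lambda^{\pm1}$, in the closure of the positive cone. Put $\chi(x)=\theta_-\cdot x$. Then $\chi$ is real and $\chi\circ w=\lambda\chi$. Write $w=f_*u$ as in Lemma~\ref{lem-cubic}(a), with $\delta=\lambda$.

The numbers $\lambda$ and $\lambda^{-1}$ are Galois conjugate. So a vector of $L$ orthogonal to $\theta_-$ is also orthogonal to $\theta_+$, and $u$ fixes both vectors. Thus $f_*\theta_\pm=\lambda^{\pm1}\theta_\pm$ and $\lambda(f_*)=\lambda$. The classes $\theta_\pm$ are nef, being limits of rescaled iterates of an ample class. Their sum $\theta$ has positive square.

Let $D$ be the union of the irreducible curves $R\neq C$ with $R\cdot\theta=0$. These curves and $C$ lie in the negative definite space $\theta^\perp$. By adjunction, $R$ is either a $(-2)$-curve disjoint from $C$, or a $(-1)$-curve with $R\cdot C=1$. In the second case $(R+C)^2=0$, which is impossible. So $D$ is a negative definite configuration of $(-2)$-curves, disjoint from $C$. Its components are orthogonal to both $\theta_+$ and $\theta_-$, so $f$ and $\tau$ preserve $D$.

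Let $r$ be a root killed by $\chi$. By Lemma~\ref{lem-cubic}(b), one of $\pm r$ is effective. Since $r\cdot\theta=0$, this divisor is supported on $C\cup D$. Since $r\cdot C=0$ and $C^2=-1$, it does not contain $C$. So $r$ is a root of the lattice spanned by $D$. It follows that $u\in W(D)$.

Take $\phi=f$ if $g=w$, and $\phi=\tau f$ if $g=-w$. Lemma~\ref{lem-end} gives \eqref{eq-goal}.

\smallskip
\emph{Case 2: $w$ has finite order.} After conjugation, $w$ lies in a finite subgroup generated by simple reflections. Take $\chi=0$, and let $D\subset X_0$ consist of the corresponding $(-2)$-curves. Let $f$ be induced by $(x,y)\mapsto(2x,8y)$. Then $f_*=1$. Put $u=w$ and apply Lemma~\ref{lem-end} to $f$ or $\tau f$.

\smallskip
\emph{Case 3: $w$ has infinite order and $\lambda(w)=1$.} Then $w$ fixes a primitive isotropic vector. After conjugation, this vector is $e=3e_0-e_1-\dots-e_9$, and $w\in W_9$. The affine Weyl group $W_9$ acts properly on the Euclidean space
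\[\mathbb E=\{x\in\Hom(L_9,\R): x(e)=1\}.\]
So $w$ has an axis: there are a point $x_0\in\mathbb E$ and a vector $\chi\neq0$ with
\[w(x_0)=x_0+\chi,\qquad \chi\circ w=\chi,\qquad \chi(e)=0.\]
Consider the surface $X_\chi$, with $n=9$. Since $[C]=e$ and $\chi(e)=0$, the bundle $\mathcal O(C)|_C$ is trivial. Therefore $|C|$ is an elliptic fibration. The last exceptional curve is a section, which we take as the zero section. We put the fibre $C$ over $t=\infty$.

By Lemma~\ref{lem-cubic}(b), every root killed by $\chi$ is supported in fibres. It is thus a root of the affine root system of one reducible fibre. So $W_\chi$ is generated by the reflections in the $(-2)$-curves, and it has the strict fundamental domain
\[\mathcal A=\{x\in\mathbb E: x(R)\geq0\text{ for all $(-2)$-curves }R\}.\]
These curves miss $C$, so $\mathcal A+\chi=\mathcal A$. Conjugating $w$ by an element of $W_\chi$ does not change $\chi$. Hence we may assume that $x_0\in\mathcal A$.

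Write $w=f_*u$ as in Lemma~\ref{lem-cubic}(a), with $\delta=1$. Since $f_*$ preserves $\mathcal A$, the point $u(x_0)=f_*^{-1}(x_0+\chi)$ lies in $\mathcal A$. So it equals $x_0$. It follows that $u\in W(D)$, where $D$ consists of the $(-2)$-curves $R$ with $x_0(R)=0$. As $x_0(e)=1$, this configuration contains no complete fibre, and so it is negative definite. It is preserved by $\tau$. It is also preserved by $f$, because $f_*x_0=x_0+\chi$.

The function $1/t$ is a local equation of $C$. Evaluating at the cusp shows that $f$ multiplies it to first order by $\delta^{-6}=1$. So $f$ acts on the base by a translation. This translation permutes the finite, non-empty set of critical values in $\C$, and hence is trivial. Also $f^*\Omega=\Omega$, as one sees from the residue along $C$. Thus $f$ preserves the holomorphic $1$-form on each smooth fibre, so it is the translation by a section.

The smooth locus of $C$ is connected. Therefore, over a small disc around $\infty$, we have $f=\exp(\xi)$ for a holomorphic vector field $\xi$ that generates translations of the fibres. Multiply $\xi$ by a smooth function on the disc that is $0$ near $\infty$ and $1$ near the boundary. We obtain a diffeomorphism $f'$ isotopic to $f$. It is the identity near $C$, it equals $f$ near $D$, and it restricts to an automorphism of each fibre.

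Take $\phi=f'$ if $g=w$, and $\phi=\tau f'$ if $g=-w$. Every ergodic measure of $\phi^2$ is carried by a fibre, on which $\phi^2$ is a holomorphic automorphism. So $h(\phi)=0$. Finally, blow up a real smooth point of $C$. The map $\phi$ lifts, and it preserves the complement of a small $\tau$-invariant tube around $C$. This complement is $P$ by Lemma~\ref{lem-plumbing}, and \eqref{eq-goal} holds.
\end{proof}

\begin{remark}\label{rem-N}
The diffeomorphism $F$ preserves a copy of $P$. Since $P$ is simply connected, its preimage in the $K3$ cover consists of two copies of $P$. The lift of $F$ that preserves each of them acts on their homology $L\oplus L$ by $g\oplus g$. So the anti-invariant lattice of the covering involution contains a copy of $L(2)$ on which the lift acts by $g$. For an automorphism, the action on the anti-invariant lattice has finite order \cite[Lemma~2.1]{MOR}. Hence, if $g$ has infinite order, no positive iterate of $F$ is homotopic to an automorphism of any Enriques structure on $S$. This is also the point at which the proof of the mod $2$ constraint in \cite{MOR} ceases to apply.
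\end{remark}

\section{Dynamical degrees}\label{sect-degrees}

By Theorem~\ref{th1}, the set $\Lambda^\infty$ consists of the spectral radii $>1$ of the elements of $O(L)$. After replacing $g$ by $-g$ if necessary, the characteristic polynomial of such an element is a Salem polynomial times a product of cyclotomic polynomials.

We need the following case of the local--global theorem of Bayer-Fluckiger and Taelman \cite{BT}, Bayer-Fluckiger \cite{Ba} and Takada (\cite[Theorem~1.1]{Ta1}, \cite[\S\S1 and 3]{Ta2}).

\begin{theorem}\label{th-lg}
Let $G$ be a polynomial of degree $10$ that is the product of a Salem polynomial and cyclotomic polynomials. Assume that
\begin{enumerate}
\item $|G(1)|$, $|G(-1)|$ and $-G(1)G(-1)$ are squares, possibly zero;
\item neither $x-1$ nor $x+1$ has multiplicity exactly $2$ in $G$;
\item any two distinct irreducible factors of $G$ are linked, leaving aside linear factors of multiplicity one.
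\end{enumerate}
Then $G$ is the characteristic polynomial of an isometry of $L$.
\end{theorem}

In the cited form of the theorem, the obstruction consists of one sum of local Hasse--Witt invariants for each equivalence class of linked factors. A linear factor of multiplicity one contributes zero, because its eigenspace has dimension one. By (3), the other factors lie in a single class, and its sum then vanishes by Hilbert reciprocity. Condition (1) is also necessary when $G$ is separable \cite[Theorem~6.1]{GM}.

\begin{lemma}\label{lem-linked}
Let $s$ be a Salem polynomial of degree $d$ that is linked to neither $x-1$ nor $x+1$. Then $|s(1)|$ and $|s(-1)|$ are squares, $d\equiv2\bmod4$, and $d\neq2$.
\end{lemma}

\begin{proof}
Over $\Z_p$, the polynomial $s$ is a product of self-reciprocal irreducible factors and of pairs $kk^*$, where $k^*$ is the monic polynomial reciprocal to $k$. By assumption, the self-reciprocal factors take unit values at $\pm1$. Each pair takes values of even valuation at $\pm1$. So $|s(\pm1)|$ are squares.

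Now let $p=2$, and consider $\Delta=(-1)^{d/2}s(1)s(-1)$. Each pair $kk^*$ contributes a square to $\Delta$. A self-reciprocal factor has the form $x^mr(x+x^{-1})$, and contributes the unit $r(2)r(-2)\equiv1\bmod4$. So $-\Delta$ is not a square in $\Q_2$. Since $|\Delta|$ is a square, $\Delta>0$. As $s(1)<0<s(-1)$, the number $d/2$ is odd.

Finally, if $s=x^2-tx+1$ with $t\geq3$, then $t-2$ and $t+2$ are not both squares.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Put $d=\deg s$. For $d=10$, apply Theorem~\ref{th-lg} and \cite[Theorem~6.1]{GM} to $G=s$. For $d=8$, take $G=s\cdot(x^2-1)$.

Let $d\leq6$. If $s$ is linked to $x\mp1$, take
\[G=s\cdot(x\mp1)^{9-d}(x\pm1).\]
By Lemma~\ref{lem-linked}, this covers $d=2$ and $d=4$. The same lemma proves the last sentence of the theorem.

It remains to treat the case where $d=6$ and $s$ is linked to neither $x-1$ nor $x+1$. Then $|s(\pm1)|$ are squares. If $s$ is linked to $\Phi_l$ with $l=3,4,6$, take $G=s\Phi_l^2$. If it is linked to $\Phi_{12}$, take $G=s\Phi_{12}$.

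Suppose, finally, that $s$ is linked to none of the six polynomials, and that it divides the characteristic polynomial $G$ of some $g\in O(L)$. The square condition rules out $G/s=\Phi_5,\Phi_8,\Phi_{10}$. So $s$ is linked to no factor of $G/s$. Let $V\subset L_\Q$ be the kernel of $s(g)$. It has signature $(1,5)$.

Fix a prime $p$. By Hensel's lemma, $L\otimes\Z_p$ is an orthogonal sum of $g$-invariant even unimodular lattices $N_i$. There is one for each irreducible factor of $G$ modulo $p$, taken together with its reciprocal. Each space $N_i\otimes\Q_p$ is the orthogonal sum of its intersections with $V\otimes\Q_p$ and $V^\perp\otimes\Q_p$. Since there are no links, the characteristic polynomial of $g$ on at least one of these two summands has no self-reciprocal irreducible factor. That summand is a sum of hyperbolic planes.

Hence, for every $p$, the space $V\otimes\Q_p$ is Witt equivalent to a space that contains an even unimodular lattice. So the $p$-excesses of $V$ at odd primes and its oddity all vanish. The oddity formula \cite[Ch.~15]{CS} gives $1-5\equiv0\bmod8$, a contradiction.
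\end{proof}

The condition in degree $6$ is the same as Takada's condition in degree $18$ for non-projective $K3$ surfaces \cite{Ta2}.

\begin{example}\label{ex-small}
There are seven Salem numbers of degree at most $10$ below $1.35$, and all of them are excluded for automorphisms by \cite[Appendix]{MOR}. Theorem~\ref{th2} shows that five of them lie in $\Lambda^\infty$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$\lambda$ & $\deg s$ & $s(1)$ & $s(-1)$ & in $\Lambda^\infty$\\ \hline
$1.17628\ldots$ & $10$ & $-1$ & $1$ & yes\\
$1.21639\ldots$ & $10$ & $-1$ & $1$ & yes\\
$1.23039\ldots$ & $10$ & $-1$ & $5$ & no\\
$1.26123\ldots$ & $10$ & $-1$ & $1$ & yes\\
$1.28063\ldots$ & $8$ & $-1$ & $3$ & yes\\
$1.29348\ldots$ & $10$ & $-1$ & $1$ & yes\\
$1.33731\ldots$ & $10$ & $-1$ & $5$ & no
\end{tabular}
\end{center}
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor}]
Lehmer's number is the least Salem number of degree at most $10$. It lies in $\Lambda^\infty$ by the first row of Example~\ref{ex-small}.
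\end{proof}

\end{document}
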